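# Classification of coherent double circuit configurations on minimal torus graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izosimov and Pylyavskyy attach incidence theorems to bipartite graphs on a torus and ask how to parametrize the configurations to which these theorems apply. We show that on every minimal graph such configurations are governed by morphisms between spectral sheaves. We prove their birationality conjecture when the spectral polynomial is irreducible, and show that irreducibility holds generically when the Newton polygon is sufficiently wide. Without such a hypothesis the conjecture fails. We also treat all other dimensions. Below the conjectured dimension there are no solutions. Above it, the solutions form products of the spectral curve with its symmetric powers, counted by Eulerian numbers. Finally, we answer their question comparing the white and black spectral curves, and prove a Poncelet-type closure theorem.

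## 1. Introduction

We work over $\mathbb C$. Parameter spaces carry their reduced structure, and "generic" means in a dense open subset.

Let $\Gamma$ be a bipartite graph on a torus, with disk faces and equally many black and white vertices, and let $d\ge2$. *White data* $a$ assign a point of $\mathbb P^d$ to each white vertex, so that the neighbors of each black vertex (one per edge) form a circuit, that is, a minimally dependent family [AGPR]. *Black data* $\lambda$ assign hyperplanes to black vertices, subject to the dual condition. The pair $(a,\lambda)$ is a *coherent double circuit configuration* if the pairings $\lambda_b(a_w)$ along edges are nonzero and their alternating product around every face is $1$ [FP, IP].

The linear relations among the points define a Kasteleyn matrix $K$, a Laurent polynomial $P=\det K$, and a spectral curve $\mathcal S=\{P=0\}\subset(\mathbb C^*)^2$. The hyperplanes likewise define $K',P',\mathcal S'$. For fixed $a$, let $\mathcal B$ be the variety of compatible black data.

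### Previous results

Izosimov and Pylyavskyy [IP] proved that dimer moves preserve these configurations, and constructed a map $\mathcal F:\mathcal B\to\mathcal S$. They showed that $\mathcal B$ is a curve if its defining equations are independent. Assuming $\mathcal S$ irreducible, they showed that $\mathcal F$ is birational for generic $a$ when all vertices have degree $d+2$, as for pentagram maps. They also treated one graph arising from pentagram spirals. They posed three problems.

* **Question 9.6.** Is $\mathcal S=\mathcal S'$?
* **Problem 9.8.** Find conditions on $\Gamma$ and $d$ under which $\mathcal F$ is birational for generic white data.
* **Conjecture 9.12.** It is birational if $\Gamma$ is minimal and its Newton polygon has $d+2$ vertices.

I know of no subsequent progress on these problems.

### New results

Let $\mathcal W$ be the variety of white data spanning $\mathbb P^d$. For minimal $\Gamma$, let $\Delta$ be the Newton polygon, $s$ its number of vertices, and $n_1,\dots,n_s$ the lattice lengths of its sides. Let $\mathcal W^{\rm irr}\subset\mathcal W$ be the open subset where $P$ is irreducible. Put
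$$\rho=d+2-s .$$

**Theorem A.** *Let $\Gamma$ be minimal.*

1. *If $\rho<0$, then $\mathcal B$ is empty for every $a\in\mathcal W^{\rm irr}$.*
2. *If $\rho=0$, then for generic $a\in\mathcal W^{\rm irr}$ the map $\mathcal F$ is an isomorphism onto a dense open subset of $\mathcal S$.*
3. *If $\rho>0$, then for generic $a\in\mathcal W^{\rm irr}$ the fiber of $\mathcal F$ over a generic point of $\mathcal S$ has dimension at least $\rho$.*
4. *If $\Delta$ has lattice width at least $100(d+1)^2$, then $\mathcal W^{\rm irr}$ is dense in $\mathcal W$, and it is nonempty when $\rho\ge0$.*

Thus for wide polygons both the conjecture and its converse hold with no irreducibility assumption. This includes the $N\times N$ cover of any minimal graph for large $N$. The constant is not optimized.

The curve $\mathcal S$ always has multiplicity at least $d+1$ at the identity $1\in(\mathbb C^*)^2$. Call $P$, and $a$, *ordinary* if $P$ is irreducible, its restriction to each side of $\Delta$ has simple roots, and the only singularity of $\mathcal S$ is an ordinary $(d+1)$-fold point at $1$. This is an open condition on $\mathcal W$. The white data constructed in part 4 satisfy it.

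Let $\mathcal B^\circ\subset\mathcal B$ be the open set where $\mathcal F\ne1$ and the hyperplanes have no common point. For a tuple of permutations $\pi\in S_{n_1}\times\dots\times S_{n_s}$, put $|\pi|=\#\{(i,k):\pi_i(k)<k\}$.

**Theorem B.** *Let $\Gamma$ be minimal and $\rho\ge0$. For generic ordinary $a$, the connected components of $\mathcal B^\circ$ are irreducible and are indexed by the tuples $\pi$ with $|\pi|\le\rho$. The component indexed by $\pi$ is birational to*
$$\mathcal S\times\operatorname{Sym}^{\rho-|\pi|}\mathcal S,$$
*and $\mathcal F$ is the first projection.*

The numbers of components of each dimension are therefore coefficients of a product of Eulerian polynomials.

**Theorem C.** *Let $(a,\lambda)$ be a coherent double circuit configuration on any $\Gamma$, with $a\in\mathcal W$ and $P,P'\neq0$. Then $\mathcal S$ and $\mathcal S'$ share an irreducible component. If $\Gamma$ is minimal and one of $P,P'$ is irreducible, then $\mathcal S=\mathcal S'$.*

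The central result is Theorem 4.1, which assumes neither genericity nor irreducibility. The closure theorem is Corollary 5.3. The following examples show that irreducibility cannot simply be dropped from Theorems A and C.

**Example 1.1 (the unrestricted conjecture is false).** Let the white vertices be the points of $(\mathbb Z/2)^2$ and the black vertices the four unit squares, each joined to its corners. This graph is minimal, with $\Delta=[0,2]^2$. For $d=2$, both the four points and the four lines must be in general position.

Two horizontally adjacent squares share both vertical sides. By coherence [FP, Proposition 2.5], their lines meet at $a_{00}a_{01}\cap a_{10}a_{11}$. So all four lines are concurrent, and $\mathcal B=\varnothing$. Here $P=(1-z_1)^2(1-z_2)^2$.

**Example 1.2 (the two curves can differ).** Take generic points $p_j$ and lines $l_j$ in $\mathbb P^2$, for $j\in\mathbb Z/3$. Draw parallel noncontractible 4-cycles $X_1,Y_1,X_2,Y_2,X_3,Y_3$, in this order. Join one white vertex of $X_j$ to a black vertex of $Y_{j-1}$, and the other to a black vertex of $Y_j$, using each such black vertex once.

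On $X_j$, label both white vertices $p_j$, and label the black ones by generic lines through $l_{j-1}\cap l_j$. On $Y_j$, label both black vertices $l_j$, and label the white ones by generic points of $p_jp_{j+1}$.

The circuit conditions hold, and the pairings around each face cancel. Both Kasteleyn matrices are block triangular. Up to units,
$$P=(z-1)^3\prod_j(z-c_j),\qquad P'=(z-1)^3\prod_j(z-c'_j).$$
Here $c_j$ is a cross-ratio of four collinear points and $c'_j$ is a cross-ratio of four concurrent lines. These vary independently.

## 2. The potential

In this section $\Gamma$ need not be minimal. From now on $b,w,e,f$ denote black vertices, white vertices, edges and faces of its lift to the plane. In a formula involving $e$, the letters $b,w$ denote its endpoints.

Let $H\cong\mathbb Z^2$ be the deck group, $R=\mathbb C[H]$ and $\mathbb T=\operatorname{Spec}R$. A point $\alpha\in\mathbb T$ defines a one-dimensional module $\mathbb C_\alpha$. Put $m=d+1$ and $E=\mathbb C^m$, with trivial $H$-action.

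A *weighting* is a periodic function $e\mapsto K_e\in\mathbb C^*$. *Gauge transformations* rescale it by periodic functions on vertices. A weighting defines a map of free $R$-modules
$$K:\mathbb CB\to\mathbb CW,\qquad b\mapsto\sum_{e\ni b}K_e\,w,$$
where $\mathbb CB,\mathbb CW$ are the spans of the black and white vertices. Let $L$ be its cokernel and $\psi_w\in L$ the class of $w$.

If $P=\det K\ne0$, then $L$ is pure of dimension one. It embeds in its module $\Lambda$ of rational sections, the sum of its stalks at the generic points of $\mathcal S$. Prime avoidance gives:

$(*)$ *Every finite-dimensional $R$-module is killed by an element of $R$ that acts invertibly on $\Lambda$.*

Primes indicate the corresponding objects for a second weighting $K'$.

Let $V$ be a finite-dimensional $R$-module. An $R$-linear map $A:L\to V$ is the same as an equivariant family $A_w\in V$ with $\sum_{e\ni b}K_eA_w=0$. A *cosolution* of $K'$ is a family $\ell_b\in V^*$ satisfying
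$$\ell_{hb}(hv)=\ell_b(v),\qquad \sum_{e\ni w}K'_e\ell_b=0 .$$
It is *incident* to $A$ if $\ell_b(A_w)=0$ for every edge.

### Coherence is incidence one dimension higher

Lift a coherent double circuit configuration to periodic vectors $a_w\in E$ and covectors $\lambda_b\in E^*$. Define $K,K'$ by $\sum_{e\ni b}K_ea_w=0$ and $\sum_{e\ni w}K'_e\lambda_b=0$.

As in [IP, Proposition 9.5], coherence means that $\lambda_b(a_w)=u(w)/u(b)$ on edges, for a nowhere zero function $u$ that is unique up to scale. It satisfies $u(h\,\cdot)=\alpha(h)u(\cdot)$, and by definition $\mathcal F(\lambda)=\alpha$. Put
$$A_w=(a_w,u(w))\in E\oplus\mathbb C_\alpha,\qquad \ell_b=(\lambda_b,-1/u(b)).\tag{2.1}$$
Pairing the two circuit relations with $\lambda_b$ and $a_w$, respectively, shows that $A$ defines a map on $L$ and that $\ell$ is a cosolution. They are incident.

Conversely, an incident pair of the form (2.1), with $u$ nowhere zero, gives a coherent pair $(a,\lambda)$.

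The next construction is a periodic version of the bilinear potential used in Darboux transformations of conjugate nets [DSM].

**Lemma 2.1.** *Let $P'\ne0$ and let $\ell$ be a cosolution of $K'$. There is a unique family of linear maps $\Omega_f:V\to\Lambda'$ such that $\Omega_{hf}(hv)=h\Omega_f(v)$ and*
$$\Omega_{f'}(v)-\Omega_f(v)=K'_e\,\ell_b(v)\,\psi'_w\tag{2.2}$$
*whenever one crosses $e$ from $f$ to $f'$ with $w$ on the left. The induced map $\varepsilon:V\to\Lambda'/L'$ is independent of $f$, is $R$-linear, and has kernel $\bigcap_b\ker\ell_b$.*

*Proof.* The right side of (2.2) sums to zero around every vertex. So it has primitives, and they form a torsor under $\operatorname{Hom}_{\mathbb C}(V,\Lambda')$. By $(*)$,
$$H^j(H,\operatorname{Hom}_{\mathbb C}(V,\Lambda'))=\operatorname{Ext}^j_R(V,\Lambda')=0\quad\text{for all }j.$$
Hence exactly one primitive is equivariant. The first two assertions about $\varepsilon$ follow. By uniqueness, $\Omega$ vanishes on the submodule $\bigcap_b\ker\ell_b$.

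For the reverse inclusion, replace $V$ by $\ker\varepsilon$. Then $\Omega_f$ takes values in $L'$. Since $H$ acts freely on faces, there are equivariant lifts $\tilde\Omega_f:V\to\mathbb CW$. Since $K'$ is injective, there are unique equivariant maps $\eta_e:V\to\mathbb CB$ with
$$K'(\eta_e(v))=K'_e\ell_b(v)\,w-\tilde\Omega_{f'}(v)+\tilde\Omega_f(v).$$
Summing around vertices gives
$$\sum_{e\ni w}\eta_e(v)=0,\qquad \sum_{e\ni b}\eta_e(v)=\ell_b(v)\,b .$$
Fix $b_0$. By equivariance, $b_0$ occurs in $\eta_e(v)$ for only finitely many $e$. Add its coefficients over all edges. Grouping by white vertices gives $0$, and grouping by black vertices gives $\ell_{b_0}(v)$. ∎

**Lemma 2.2.** *If $\ell$ is incident to $A:L\to V$, then*
$$T\psi_w=\Omega_f(A_w),\qquad f\text{ any face at }w,$$
*defines an $R$-linear map $T:L\to\Lambda'$ that equals $\varepsilon\circ A$ modulo $L'$.*

*Proof.* By (2.2) and incidence, $\Omega_f(A_w)$ does not change as $f$ moves around $w$, or around any neighbor $b$ of $w$. So for a face $f$ at $b$,
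$$\sum_{e\ni b}K_e\,T\psi_w=\Omega_f\Big(\sum_{e\ni b}K_eA_w\Big)=0.\qquad∎$$

**Proof of Theorem C.** Use (2.1). Suppose $\ell_b(A_w)=0$ for all pairs $b,w$. Since $a$ spans, all the hyperplanes then coincide. This is impossible, because Euler's formula gives a white vertex of degree at least three.

Thus $\varepsilon\circ A\ne0$ by Lemma 2.1, and $T\ne0$. The nonzero submodule $T(L)\subset\Lambda'$ is killed by $P$, so $P$ and $P'$ have a common factor. On a minimal graph both have Newton polygon $\Delta$, by (M1) below. This gives the last assertion. ∎

## 3. Weightings as flagged sheaves

From now on $\Gamma$ is minimal in the sense of [GK]: its lifted zigzag paths have no loops, self-crossings or parallel bigons. Such graphs are properly ordered [IU]. We use the following standard facts, from [Gu, §§3.1–3.4].

* **(M1)** The zigzags fall into $s$ families according to homology class. Family $i$ consists of $n_i$ zigzags of a primitive class $y_i$ parallel to side $i$. Each vertex of $\Delta$ corresponds to a unique dimer cover, so $P$ has Newton polygon $\Delta$ for every weighting. The graph has $2\operatorname{Area}\Delta$ faces.
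* **(M2)** The zigzags passing through the corners at a vertex belong to distinct families. In particular, all degrees are at most $s$.
* **(M3)** Deleting the vertices on the zigzags of one family leaves a graph with exactly one dimer cover.

Draw zigzags as strands through the midpoints of edges, with white vertices on their left. The lifted strands of family $i$ are disjoint. Number them $Z^i_k$, $k\in\mathbb Z$, from right to left. Give a vertex or face lying between $Z^i_k$ and $Z^i_{k+1}$ the coordinate $x_i=k$. The resulting function $x$, with values in $\mathbb Z^s$, is a form of Fock's discrete Abel map [Fo].

Translation by $h$ adds $n_i\det(y_i,h)$ to $x_i$. If a strand of family $i$ separates a vertex from an adjacent face $f$, then
$$x(w)=x(f)+\mathbf e_i\qquad\text{or}\qquad x(b)=x(f)-\mathbf e_i .$$
Order $\mathbb Z^s$ coordinatewise, and put
$$\mathbf 1=(1,\dots,1),\qquad b^+=\max_{f\ni b}x(f),\qquad w^-=\min_{f\ni w}x(f).$$

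Choose $t_i\in H$ with $\det(y_i,t_i)=-1$, and put $R_i=\mathbb C[y_i^{\pm1},t_i]$. Gluing the charts $\operatorname{Spec}R_i$ along $\mathbb T$ gives a smooth toric surface $X$ with disjoint boundary curves $D_i=\{t_i=0\}$.

**Definition.** A *flagged sheaf* $\mathcal L$ is a finitely generated $R$-module $L$, pure of dimension one, together with an increasing exhaustive filtration by finitely generated $R_i$-modules $L^i_k$ for each $i$, such that
$$t_iL^i_k=L^i_{k-n_i},\qquad\dim L^i_k/L^i_{k-1}=1 .$$
For $x\in\mathbb Z^s$ the modules $L^i_{x_i}$ glue to a sheaf $\mathcal L(x)$ on $X$, and we require its support to be complete. Morphisms are filtered $R$-linear maps.

We abbreviate $\mathcal L(x(f))$ to $\mathcal L(f)$, and similarly for vertices. Call $\mathcal L$ *admissible* if $H^0(\mathcal L(f))=H^1(\mathcal L(f))=0$ for every face $f$.

Increasing one coordinate of $x$ by one increases $\chi(\mathcal L(x))$ by one. Let $\Lambda^i_k\subset\Lambda$ consist of the rational sections of $L^i_k$ that are regular at all points of $D_i$, and put $\Lambda(x)=\bigcap_i\Lambda^i_{x_i}$. Computing cohomology by principal parts gives
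$$H^0(\mathcal L(x))=L\cap\Lambda(x),\qquad H^1(\mathcal L(x))=\Lambda/(L+\Lambda(x)).\tag{3.1}$$

For generic weights, the next proposition is the spectral transform of [KO, GK, Fo, GGK]. A sheaf-theoretic treatment by mirror symmetry is in [TWZ]. Our curves are always singular, so we give a direct proof valid for all weights.

**Proposition 3.1.** *For a weighting $K$, let $L^i_k$ be the span of the $\psi_w$ with $x_i(w)\le k$. This gives a bijection between gauge classes of weightings and isomorphism classes of admissible flagged sheaves. Admissible flagged sheaves have only scalar endomorphisms.*

*Proof.* **Step 1: the flags.** Fix $i$. Give $w$ the level $x_i(w)$, and give $b$ the largest level of its neighbors. The vertices of level at most $k$ span free $R_i$-modules.

The vertices of level exactly $k$ are those on $Z^i_k$, together with a set $I_k$ of vertices lying on no zigzag of family $i$. A black vertex of $Z^i_k$ has no neighbor in $I_k$. So the associated graded map of $K$ in level $k$ is block triangular, with diagonal blocks $I_k$ and $Z^i_k$.

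By (M3), the block $I_k$ has monomial determinant over $\mathbb C[y_i^{\pm1}]$, so it is invertible. The block of the infinite path $Z^i_k$ is injective. Its cokernel is one-dimensional and is spanned by any white vertex of the path.

Since the graded map is injective, $K$ is strict for the filtrations. So $L^i_k$ is the cokernel of $K$ restricted to levels at most $k$, and
$$L^i_k/L^i_{k-1}\text{ is a line spanned by }\psi_w\text{, for any }w\text{ on }Z^i_k.\tag{3.2}$$
The support of $L^i_k$ meets $D_i$, so the ray defining $D_i$ is an inner normal of $\Delta$. This accounts for all $s$ inner normals, and therefore the support in $X$ is complete.

**Step 2: admissibility.** By (3.2), $\Lambda(w)=\Lambda(f)+\mathbb C\psi_w$ for every face $f$ at $w$. Hence $L+\Lambda(f)$ is independent of $f$. Since $h\Lambda(f)=\Lambda(hf)$, it is an $R$-submodule of $\Lambda$. It has finite codimension by (3.1), so it equals $\Lambda$ by $(*)$. Thus $H^1(\mathcal L(f))=0$.

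For $H^0$, dualize the presentation in Step 1, using $\omega_X=\mathcal O(-\sum D_i)$. On the $i$-th chart, $\mathcal Ext^1(\mathcal L(x),\omega_X)$ is the span in $\operatorname{coker}K^{\mathsf T}$ of the black vertices of level greater than $x_i$. The block $I_{x_i}$ is invertible, so this is also the span of all $b$ with $x_i(b)\ge x_i$.

This is the sheaf that Step 1 attaches to $K^{\mathsf T}$ and $-x$, after exchanging the colors and inverting the action of $H$. At a face its $H^1$ vanishes, by the preceding argument. Serre duality gives $H^0(\mathcal L(f))=0$.

**Step 3: reconstruction.** Let $\mathcal L$ be admissible. Each $H^0(\mathcal L(w))$ is a line. Choose generators $\psi_w$ equivariantly.

If $b$ has degree $j$, then $H^0(\mathcal L(b^+))$ has dimension $j-1$. It injects into $\mathcal L(b^+)/\mathcal L(b)\cong\mathbb C^j$, which has one coordinate for each corner at $b$. The section $\psi_w$ of a neighbor has exactly two nonzero coordinates, at the corners beside its edge. Indeed, if either vanished, $\psi_w$ would be a section at a face. So any $j-1$ of these sections are independent, and the $j$ sections form a circuit.

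Their relations define a weighting $K$, unique up to gauge. Let $\mathcal L_K$ be its flagged sheaf. By (3.2), the natural map $\mathcal L_K\to\mathcal L$ is an isomorphism on all graded pieces. Nakayama's lemma and the absence of $t_i$-torsion show that it is an isomorphism near each $D_i$.

Its kernel and cokernel thus have complete support in the affine variety $\mathbb T$, so they have finite length. The kernel vanishes by purity. The cokernel vanishes because the Euler characteristics at a face agree.

Finally, an endomorphism rescales each $\psi_w$. The circuit relations and connectedness force all the factors to be equal. ∎

Step 3 works in flat families, by cohomology and base change. Thus admissibility is an open condition, and locally $K$ and $\psi_w$ can be chosen to depend regularly on $\mathcal L$.

## 4. The structure theorem

Define the shift $\mathcal L[1]$ by $\mathcal L[1](x)=\mathcal L(x+\mathbf 1)$. For a finite-dimensional quotient $L\to V$, let $\mathcal L_V$ be the kernel, with the induced flags. It agrees with $\mathcal L$ near the boundary. If $\mathcal L$ is admissible, then
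$$\chi(\mathcal L_V[1](f))=s-\dim V.\tag{4.1}$$

**Theorem 4.1.** *Let $K,K'$ be arbitrary weightings of a minimal graph, and let $A:L\to V$ be a surjection onto a finite-dimensional module. The map $\ell\mapsto T|_{\ker A}$ is a linear isomorphism*
$$\{\text{cosolutions of }K'\text{ incident to }A\}\ \cong\ \operatorname{Hom}(\mathcal L_V[1],\mathcal L').$$
*Every such cosolution satisfies $\ell_b(A_w)=0$ whenever $x(w)\le x(b)+\mathbf 1$.*

By Proposition 3.1, incident pairs $(K',\ell)$ up to gauge therefore correspond to morphisms from $\mathcal L_V[1]$ to admissible flagged sheaves, up to isomorphism of the target.

*Proof.* **Step 1.** We claim that $\ell\mapsto\varepsilon$ is a bijection from all cosolutions to $\operatorname{Hom}_R(V,\Lambda'/L')$, and that
$$\Omega_f(v)\text{ is the unique lift of }\varepsilon(v)\text{ to }\Lambda'(f).\tag{4.2}$$
The map is injective by Lemma 2.1.

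Given $\varepsilon$, define $\Omega_f$ by (4.2). This is possible because admissibility says that $\Lambda'=L'\oplus\Lambda'(f)$. The family is equivariant. Across an edge $e$,
$$\Omega_{f'}(v)-\Omega_f(v)\in L'\cap\Lambda'(w)=\mathbb C\psi'_w .$$
Write this difference as $\theta_e(v)\psi'_w$. Around $b$ the differences sum to zero and the $\psi'_w$ form a circuit. So $\theta_e=K'_e\ell_b$ for a covector $\ell_b$. Summing around $w$ shows that $\ell$ is a cosolution, and its potential is $\Omega$. This proves the claim.

**Step 2.** Suppose $\ell$ is incident to $A$. Lemma 2.2 gives $T(\ker A)\subset L'$. It remains to show that $T(L^i_k)\subset\Lambda'^{\,i}_{k-1}$.

A white vertex $w$ on $Z^i_k$ has an adjacent face $f$ with $x_i(f)=k-1$. By (4.2),
$$T\psi_w=\Omega_f(A_w)\in\Lambda'^{\,i}_{k-1}.$$
By finite generation and periodicity, there is an integer $c$ with $T(L^i_k)\subset\Lambda'^{\,i}_{k+c}$ for all $k$. If $c\ge0$, the equality $L^i_k=\mathbb C\psi_w+L^i_{k-1}$ shows that $c-1$ also works. Hence $c=-1$ works.

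So $T$ restricts to a morphism $\mathcal L_V[1]\to\mathcal L'$. By $(*)$ this restriction determines $T$, hence $\varepsilon$, hence $\ell$.

**Step 3.** Conversely, a morphism $\mathcal L_V[1]\to\mathcal L'$ extends to a map of rational sections $T:\Lambda\to\Lambda'$ with $T\Lambda(x)\subset\Lambda'(x-\mathbf 1)$. It induces $\varepsilon:V=L/\ker A\to\Lambda'/L'$, and so a cosolution $\ell$.

If $x(w)\le x(f)+\mathbf 1$, then $T\psi_w$ lies in $\Lambda'(f)$ and lifts $\varepsilon(A_w)$. By (4.2),
$$\Omega_f(A_w)=T\psi_w .$$
If $x(w)\le x(b)+\mathbf 1$, this holds for every face at $b$, so (2.2) gives $\ell_b(A_w)=0$. By (M2), every edge satisfies this inequality. Thus $\ell$ is incident to $A$, and the displayed identity shows that it gives back $T$. ∎

The last assertion is itself an incidence theorem. In any coherent double circuit configuration on a minimal graph, a path from $b$ to $w$ with $x(w)\le x(b)+\mathbf 1$ closes up to a coherent polygon.

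## 5. Reconstructing the black data

Fix $a\in\mathcal W^{\rm irr}$. The closure $C$ of $\mathcal S$ in $X$ is an integral projective curve, and each $\mathcal L(x)$ is torsion-free of rank one on $C$. The white data give a surjection $L\to E$.

Let $\lambda\in\mathcal B$, and let $V$ be the span of the vectors $A_w$ in (2.1). By Theorem C and its proof, $T\neq0$ and $\mathcal L'$ also has rank one on $C$. So $T$ identifies $\Lambda$ with $\Lambda'$. Theorem 4.1 and (4.1) give
$$\mathcal L_V[1]\subset\mathcal L',\qquad\text{of colength }\dim V-s\le\rho.\tag{5.1}$$
Here the colength is the length of the quotient at any $x$. It is nonnegative, which proves **Theorem A(1)**.

### 5.1. A construction

Assume $\rho\ge0$. Let $\alpha\in\mathcal S\setminus\{1\}$ be a point where $L$ is invertible. There is a surjection $u:L\to\mathbb C_\alpha$, unique up to scale. Since $\alpha\ne1$, the map $A=(a,u)$ is onto $V=E\oplus\mathbb C_\alpha$.

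An *enlargement* is a flagged sheaf $\mathcal M\supset\mathcal L[1]$ inside $\Lambda$, of colength $\rho$, that agrees with $L$ near $1$ and $\alpha$. It also maps onto $V$. Write $\mathcal M_V,\mathcal M_E,\mathcal M_\alpha$ for the kernels of its maps to $V,E,\mathbb C_\alpha$. The sheaves
$$\mathcal M_V(f),\qquad\mathcal L_\alpha(w),\qquad\mathcal M_E(b),\qquad\mathcal M_\alpha(w^-)\tag{5.2}$$
have Euler characteristics $0$, $0$, $0$ and $d+2-\deg w\ge0$. Call $(\alpha,\mathcal M)$ *good* if they all have $H^1=0$. By periodicity these are finitely many open conditions.

**Proposition 5.1.** *For a good pair, the hyperplanes*
$$\operatorname{im}\big(H^0(\mathcal M_\alpha(b))\to E\big)\tag{5.3}$$
*form black data $\lambda\in\mathcal B^\circ$ with $\mathcal F(\lambda)=\alpha$. They depend regularly on the pair, and distinct pairs give distinct black data. Conversely, if black data with class $\alpha$ have $\mathcal L'=\mathcal M_V$ in (5.1), then the pair is good and the black data are given by (5.3).*

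*Proof.* The first vanishing says that $\mathcal L'=\mathcal M_V$ is admissible. Assume it, and apply Theorem 4.1 to the inclusion $\mathcal L_V[1]\subset\mathcal L'$. This gives an incident cosolution $\ell$. By (4.2), $\Omega_f$ is the inverse of $H^0(\mathcal M(f))\to V$.

By (2.2), $\ell_b(v)=0$ exactly when $\Omega_f(v)$ is the same for all faces at $b$. The same reasoning applies around $w$. Therefore the maps to $V$ identify
$$\ker\ell_b=H^0(\mathcal M(b)),\qquad\bigcap_{b\sim w}\ker\ell_b=H^0(\mathcal M(w^-)).$$

The second vanishing in (5.2) says that $u(\psi_w)\ne0$. The third says that $\ell_b$ is nonzero on $\mathbb C_\alpha$. The fourth says that the covectors $\lambda_b=\ell_b|_E$ around $w$ have rank $\deg w-1$. They satisfy a relation with all coefficients nonzero, so this is equivalent to their forming a circuit.

These are exactly the conditions for $(A,\ell)$ to come from a coherent double circuit configuration by (2.1). The kernel of $\lambda_b$ is (5.3). The hyperplanes have no common point, by Lemma 2.1, because $\varepsilon$ is injective.

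Regularity follows from cohomology and base change. Finally, $\lambda$ determines $\alpha$ and the inclusion (5.1), and hence $\mathcal M=\mathcal L'+\mathcal L[1]$. ∎

**Lemma 5.2.** *Fix $a,\alpha,\mathcal M$ as above. For $\xi$ in a neighborhood of the identity in $\operatorname{Pic}^0C$, the sheaves $\mathcal L\otimes\xi$ define a family of white data through $a$, all with curve $C$. For generic $\xi$ the pair $(\alpha,\mathcal M\otimes\xi)$ is good.*

*Proof.* Trivialize the fiber of $\xi$ at $1$, so that $\mathcal L\otimes\xi$ maps onto $E$. Admissibility and the circuit conditions are open, which gives the first claim.

For the second, let $\mathcal G$ be torsion-free of rank one on $C$, with $\chi(\mathcal G)\ge0$. Twist it by enough smooth points to kill $H^1$. Then subtract equally many general smooth points. Each subtraction lowers $h^0$ by one, so $H^1$ stays zero. Thus $H^1(\mathcal G\otimes\xi)=0$ for some $\xi$, and hence for generic $\xi$, since $\operatorname{Pic}^0C$ is irreducible. Apply this to the sheaves (5.2). ∎

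The properties of $a$ considered below are constructible, by Chevalley's theorem. To show that they are generic, it suffices to show that they hold on a dense set.

**Proof of Theorem A(3).** Take $\mathcal M=\mathcal L[1](Q)$, where $Q$ is an effective divisor of degree $\rho$ on the smooth locus of $C$, avoiding $\alpha$. By Lemma 5.2, for a dense set of $a$ some such pair is good. Then a dense open set of pairs $(\alpha,Q)$ is good, and Proposition 5.1 embeds it injectively in $\mathcal B$, over $\mathcal S$. ∎

### 5.2. Proof of Theorem A(2)

We first record a dimension estimate valid on all of $\mathcal W$, for any $\rho$. Let $\widetilde{\mathcal W}$ be the variety of pairs consisting of a lift of $a$ to vectors and a compatible weighting $K$. It is a torus bundle over $\mathcal W$.

It is an open subset of the zero locus of as many equations as there are vector coordinates. So each component has dimension at least the number of edges of $\Gamma$. Fix a component. Let $\mu\ge m$ be the generic corank of $K(1)$ on it, and let $\mathcal Z$ be the closure of its image in the space of weightings. The generic fibers have dimension at most $m\mu$, so
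$$\operatorname{codim}\mathcal Z\le m\mu.\tag{5.4}$$

Now let $\rho=0$, so that $s=m+1$. We show that the following three properties hold simultaneously on a dense subset of $\mathcal W^{\rm irr}$.

**(i) The corank of $K(1)$ is $m$.** Suppose $\mu>m$ on a component meeting $\mathcal W^{\rm irr}$. At a general $K\in\mathcal Z$, choose an $(m+1)$-dimensional quotient $A:L\to V$ with trivial $H$-action. The $V^*$-valued cosolutions $\ell$ of $K$ form a space of dimension $(m+1)\mu$.

The corank is locally constant on $\mathcal Z$ near $K$. So each tangent vector $\dot K$ satisfies
$$\sum_{e\in\Gamma}\dot K_e\,\ell_b(A_w)=0 .$$
This equation is trivial exactly when $\ell$ is incident to $A$. By Theorem 4.1, such $\ell$ form the space $\operatorname{Hom}(\mathcal L_V[1],\mathcal L)$. Each nonzero element is injective, hence an isomorphism by (4.1). So this space has dimension at most one.

We obtain $\operatorname{codim}\mathcal Z\ge(m+1)\mu-1>m\mu$, contradicting (5.4).

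**(ii) $L$ is invertible on $\mathcal S\setminus\{1\}$.** Enlarge $L$ at its other non-invertible points to a module $G\subset\Lambda$ that is invertible there. Then $L=I_YG$ for a finite subscheme $Y\subset\mathcal S\setminus\{1\}$.

The Hilbert schemes of points of an integral curve on a smooth surface are irreducible [AIK]. So $Y$ deforms to a set of smooth points. This deforms $\mathcal L$ without changing it near $1$ or the boundary. By Proposition 3.1, it deforms $a$ to white data satisfying (i) and (ii).

**(iii) Some pair $(\alpha,\mathcal L[1])$ is good.** This is achieved by Lemma 5.2, and twisting preserves (i) and (ii).

Assume (i)–(iii), and let $\lambda\in\mathcal B$. By (5.1), $\dim V=m+1$ and $\mathcal L'=\mathcal L_V[1]$. By (i), $\alpha\ne1$. By (ii), Proposition 5.1 applies with $\mathcal M=\mathcal L[1]$. So (5.3) is a regular inverse of $\mathcal F$, defined on the open set of good $\alpha$. This set is nonempty by (iii). ∎

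The inverse is explicit: *the hyperplane at $b$ is the image in $E$ of the sections of $\mathcal L(x(b)+\mathbf 1)$ that vanish at $\alpha$.*

### 5.3. Proof of Theorem B

Let $a$ be ordinary. Let $\tilde C$ be the normalization of $C$, and $\mathbf p$ the sum of its $m$ points over $1$. Let $\mathfrak m$ be the maximal ideal at $1$, and $\zeta\in\mathfrak m$ a general linear function.

Locally at $1$, we have $\dim L/\zeta L=m$, and $L/\mathfrak mL$ maps onto $E$. Hence $\mathfrak mL=\zeta L$. So $L$ is a module over the blowup of $C$ at $1$, which is $\tilde C$. The sheaves $\mathcal L(x)$ are therefore line bundles on $\tilde C$, and
$$E=L/\mathfrak mL=L/L(-\mathbf p),\qquad\mathcal L_V=\mathcal L(-\mathbf p-\alpha)\quad(\alpha\ne1).\tag{5.5}$$

**Every point of $\mathcal B^\circ$ comes from an enlargement.** Let $\lambda\in\mathcal B^\circ$. The submodule $\ker\varepsilon=\bigcap_b\ker\ell_b$ is the sum of its intersections with $E$ and $\mathbb C_\alpha$, and both are zero. So $L'\cap L=\ker A$.

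By (5.5), at the points $1$ and $\alpha$ the socle of $\Lambda/\ker A$ is $L/\ker A$. A nonzero submodule meets the socle, so $L'=\ker A$ near these two points. Thus $\mathcal M=\mathcal L'+\mathcal L[1]$ is an enlargement with $\mathcal M_V=\mathcal L'$. By Proposition 5.1, $\mathcal B^\circ$ is in bijection with the good pairs.

**Classification of enlargements.** Inside $\mathbb T$, an enlargement is given by an effective divisor avoiding $1$ and $\alpha$.

Fix $i$ and put $n=n_i$. The curve $C$ meets $D_i$ transversally in $n$ points. Step $j$ of the $i$-th flag of $\mathcal L[1]$ allows one more order of pole at one of these points. Step $j+n$ allows the next order at the same point.

Any other flag along $D_i$ performs the same steps in a different periodic order. It is therefore described by a bijection $\varpi:\mathbb Z\to\mathbb Z$ with $\varpi(k+n)=\varpi(k)+n$. Its $k$-th term contains the steps $\varpi(j)$ for $j\le k$. Every such bijection occurs. The flag contains that of $\mathcal L[1]$ exactly when $\varpi(k)\ge k$ for all $k$.

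Let $\pi_i\in S_n$ be the reduction of $\varpi$ modulo $n$. For $1\le k\le n$, the smallest permitted lift of $\pi_i$ is
$$\varpi(k)=\begin{cases}\pi_i(k),&\pi_i(k)\ge k,\\ \pi_i(k)+n,&\pi_i(k)<k.\end{cases}$$
Its colength is $\#\{k\le n:\varpi(k)>n\}=\#\{k:\pi_i(k)<k\}$. Every other permitted lift is obtained by adding nonnegative multiples of $n$ on residue classes. This amounts to twisting by an effective divisor on $C\cap D_i$.

Let $\mathcal L^\pi$ be the flagged sheaf with module $L$ and these smallest flags. We have shown that the enlargements are, without repetition,
$$\mathcal M=\mathcal L^\pi(Q),\qquad Q\in\operatorname{Sym}^{\rho-|\pi|}(C\setminus\{1,\alpha\}).$$

By Lemma 5.2, for generic ordinary $a$ every $\pi$ with $|\pi|\le\rho$ occurs in a good pair. So the set $\mathcal B_\pi$ of black data of type $\pi$ is the image of a dense open subset of $\mathcal S\times\operatorname{Sym}^{\rho-|\pi|}C$ under an injective morphism.

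**The type is locally constant.** The type records the support on $D_i$ of each step of $\mathcal L'$. By Step 1 of Proposition 3.1, that support is determined by the alternating product of $K'$ along the corresponding zigzag. This product is a regular function on $\mathcal B^\circ$ taking finitely many values.

Thus the irreducible sets $\mathcal B_\pi$ are open and closed. A bijective morphism of irreducible complex varieties is birational, which completes the proof. ∎

### 5.4. A closure theorem

**Corollary 5.3.** *Let $\rho=0$, and let $a_0,\dots,a_n\in\mathcal W$ with $a_0$ ordinary. Suppose $a_{j-1}$ and $a_j$ are compatible with the same black data $\lambda_j$, with classes $\alpha_j$ and $\beta_j$, respectively. Then all the $a_j$ have the same spectral curve, and*
$$\mathcal L_n\cong\mathcal L_0\Big(\sum_j(\beta_j-\alpha_j)\Big).$$
*The projective class of $a_n$ depends only on $a_0$ and this divisor class on $\tilde C$. It equals the projective class of $a_0$ if and only if the divisor is principal.*

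*Proof.* The curves agree by Theorem C. By (5.1) and (5.5), the classes $\alpha_j,\beta_j$ differ from $1$, and the flagged sheaf of $\lambda_j$ is isomorphic to both $\mathcal L_{j-1}[1](-\mathbf p-\alpha_j)$ and $\mathcal L_j[1](-\mathbf p-\beta_j)$. This gives the formula. Since $E=L/\mathfrak mL$, the projective class of ordinary white data and the isomorphism class of its flagged sheaf determine each other. ∎

So these transformations commute up to projective equivalence. As in Poncelet's theorem, whether a chain closes does not depend on its starting configuration.

## 6. Irreducibility is generic for wide polygons

Let $g$ be the number of interior lattice points of $\Delta$, and $|\Delta|$ its total number of lattice points.

**Lemma 6.1.** *For every $P$, the gauge classes of weightings with determinant proportional to $P$ form a variety of dimension at most $g$.*

The proof combines the blowup form of the parabolic spectral correspondence (compare [DDP]) with Mukai's symplectic form. See [Yu] for related dimension bounds.

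*Proof.* **Removing the flags.** A flagged sheaf is equivalent to the sheaf $\mathcal G=\mathcal L(0)$ together with a complete flag of subsheaves in each $\mathcal G|_{D_i}$. For fixed $P$, there are finitely many possibilities for the supports of the steps. Fix one, and embed $X$ in a smooth projective toric surface.

Let $\mathcal G'\subset\mathcal G$ be the top step along $D=D_i$, with quotient $\mathbb C_p$. Let $\sigma$ be the blowup at $p$, with exceptional curve $\Sigma$, and let $\tilde D$ be the strict transform of $D$. A two-term locally free resolution of $\mathcal G$ pulls back to one of $\sigma^*\mathcal G$. Hence
$$\tilde{\mathcal G}=\ker(\sigma^*\mathcal G\to\mathcal O_\Sigma)$$
is pure. The projection formula gives
$$R\sigma_*\tilde{\mathcal G}=\mathcal G',\qquad R\sigma_*\tilde{\mathcal G}(\Sigma)=\mathcal G,\qquad R\sigma_*\tilde{\mathcal G}(-\tilde D)=\mathcal G(-D).$$
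So $\tilde{\mathcal G}|_{\tilde D}\cong\mathcal G'/\mathcal G(-D)$ inherits the rest of the flag. A flag-preserving map between two sheaves of the form $\tilde{\mathcal G}$ induces, functorially, a flag-preserving map between the original sheaves.

This operation on maps is injective. If the induced map is zero, the image $\mathcal I$ of the given map is supported on $\Sigma$. The direct images of $\mathcal I$ and $\mathcal I(\Sigma)$ vanish, being finite-length subsheaves of pure sheaves. Their first higher direct images vanish because $\mathcal I$ is a quotient of the source. So $\chi(\mathcal I)=\chi(\mathcal I(\Sigma))=0$. Since $\Sigma^2=-1$, this forces $\mathcal I=0$.

Repeat the construction $\sum n_i$ times. Distinct gauge classes give non-isomorphic simple sheaves $\hat{\mathcal G}$ on one fixed surface. They have a fixed support cycle $\hat C$, with
$$\hat C^2=2\operatorname{Area}\Delta-\sum_i n_i=2g-2 .$$
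This cycle avoids the strict transform of the boundary. So the invariant two-form of $\mathbb T$ extends to a symplectic form near $\hat C$.

**Isotropy.** Riemann–Roch and Serre duality give $\dim\operatorname{Ext}^1(\hat{\mathcal G},\hat{\mathcal G})=2g$. The trace of the Yoneda product, multiplied by the two-form, is a symplectic form on this space [Mu; HL, Chapter 10].

Take a smooth irreducible family of our gauge classes, shrunk so that the sheaves $\hat{\mathcal G}$ form a flat family. They are simple and pairwise non-isomorphic, so the Kodaira–Spencer map is generically injective. It suffices to show that its image is isotropic.

The same trace formula defines a two-form on the base of any flat family of sheaves supported on $\hat C$. It commutes with base change. It is additive in short exact sequences of flat families, by additivity of the trace.

Over the algebraic closure of the function field of the base, the Grothendieck group of sheaves supported on $\hat C$ is generated by structure sheaves of reduced components and of points. After a generically finite base change and shrinking, our two-form is therefore an integer combination of the forms of such families. Components give constant families. Points give families pulled back from a curve. Both contribute zero. ∎

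**Proof of Theorem A(4).** Let $\delta\ge100m^2$ be the lattice width of $\Delta$. Recall that $m\ge3$.

**Step 1: a large grid.** Choose lattice coordinates in which $\Delta$ has height $\delta$. Let $l$ be the length of its longest horizontal chord. The polygon lies between two parallel lines through the ends of that chord. After an integral horizontal shear, its horizontal extent is at most $l+\delta/2$. Hence $l\ge\delta/2$. Also, any nonzero polynomial supported in $\Delta$ has multiplicity at most $l+3\delta/2\le4l$ at $1$.

The polygon contains a triangle with base that chord and height $\delta/2$. So it contains a parallelogram with horizontal base $l/2$ and height $\delta/4$. After another shear it contains a rectangle of size $l/4\times\delta/4$. Thus it contains a lattice grid with $r=\lfloor l/4\rfloor$ columns and $q=\lfloor\delta/8\rfloor$ rows, where
$$r\ge q\ge34m,\qquad 4l\le17r .$$

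**Step 2: high multiplicity has large codimension.** Let $2m\le\mu\le17r$. Up to a common monomial factor, the polynomials $(z_1-1)^i(z_2-1)^j$ with $0\le i<r$ and $0\le j<q$ are supported in $\Delta$. So multiplicity at least $\mu$ at $1$ imposes at least
$$\#\{(i,j):0\le i<r,\ 0\le j<q,\ i+j<\mu\}$$
independent conditions. If $\mu\le q$, this number is $\mu(\mu+1)/2>m\mu$. If $\mu>q$, each row $j\le q/2$ contributes at least $\mu/17$, so the number exceeds $q\mu/34\ge m\mu$.

**Step 3: reducibility has large codimension.** A nontrivial factorization of $P$ gives one of finitely many decompositions $\Delta=\Delta_1+\Delta_2$. By Pick's formula, the corresponding products have codimension at least the mixed area
$$M=\operatorname{MV}(\Delta_1,\Delta_2)=\operatorname{Area}\Delta-\operatorname{Area}\Delta_1-\operatorname{Area}\Delta_2 .$$
Assume $\operatorname{Area}\Delta_1\le\operatorname{Area}\Delta_2$. Minkowski's inequality gives $M\ge2\operatorname{Area}\Delta_1$. For a primitive lattice segment $I\subset\Delta_1$,
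$$\delta\le\operatorname{MV}(I,\Delta)\le\operatorname{MV}(\Delta_1,\Delta)=2\operatorname{Area}\Delta_1+M\le2M .$$
So the reducible polynomials with Newton polygon $\Delta$ have codimension at least $\delta/2$.

**Step 4: density.** By (M1) and Pick's formula, the gauge classes of weightings form a torus of dimension
$$2\operatorname{Area}\Delta+1=g+(|\Delta|-1).$$
Take any component of $\widetilde{\mathcal W}$, with generic corank $\mu$. By (5.4) and Lemma 6.1, its spectral polynomials form a set of codimension at most $m\mu$ in $\mathbb P^{|\Delta|-1}$.

These polynomials have multiplicity at least $\mu$ at $1$. Steps 1 and 2 therefore force $\mu<2m$. The codimension is then less than $2m^2\le\delta/2$. By Step 3, the generic polynomial is irreducible. So $\mathcal W^{\rm irr}$ is dense in $\mathcal W$.

**Step 5: existence.** Let $\rho\ge0$. Up to a monomial factor, all polynomials of degree at most $m+1$ are supported in the interior of the grid. Consider the linear system of polynomials supported in $\Delta$ with multiplicity at least $m$ at $1$.

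This system realizes arbitrary boundary coefficients and arbitrary tangent cones of degree $m$. It has no base points in $\mathbb T\setminus\{1\}$, and it defines a map that is birational onto its image. By Bertini's theorems, its general member $P$ is ordinary.

For this $P$, number the points of $C\cap D_i$ periodically by $\mathbb Z$. A line bundle on $\tilde C$ defines a flagged sheaf in which step $k$ adds a pole at the $k$-th point. Choose a general line bundle with $\chi(\mathcal L(f))=0$. It is admissible, so it comes from a weighting whose determinant is $P$ up to a unit. Moreover,
$$\chi(\mathcal L(b^+)(-\mathbf p))=\deg b-1-m\le0,$$
so these sheaves have no nonzero sections for a general choice.

Evaluation $L\to L/L(-\mathbf p)\cong E$ is therefore injective on each $H^0(\mathcal L(b^+))$, and so preserves the circuits of Proposition 3.1. It is surjective. The images of the $\psi_w$ are thus ordinary white data spanning $\mathbb P^d$. ∎
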